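# Partition chains beyond bandwidth: pathwidth bounds, polynomial mixing on grids, and a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze and Pegden bounded the mixing time of Glauber dynamics on partitions of a graph into at most $q$ connected pieces of bounded size by $\mathrm{poly}(n)2^{O(\text{bandwidth})}$. Under the same hypotheses we replace bandwidth by pathwidth. For connected subgraphs of $\mathbb Z^2$ we prove polynomial mixing for all $q$ down to, and slightly below, the typical number of pieces. Some restriction on $q$ is necessary: we construct subgraphs of $\mathbb Z^2$ on which, for smaller $q$, the mixing time is $2^{\Theta(\sqrt n)}$.

## 1. Setting and results

Let $G=(V,E)$ have $n$ vertices and maximum degree at most $\Delta$, and fix $B\ge2$. A partition of $V$ is *valid* if its pieces are connected and have at most $B$ vertices. We write $\kappa(x)$ for the number of nonempty pieces of $x$, and $x(v)$ for the piece containing $v$.

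Let $\mathcal P$ be the set of valid partitions. Let $\mathcal P_k$ and $\mathcal P_{\le k}$ consist of those with exactly $k$ and at most $k$ pieces. Let $\kappa_{\min}$ and $\bar\kappa$ be the minimum and the average of $\kappa$ over $\mathcal P$. Throughout, $\kappa_{\min}\le q\le n$ and $n$ is sufficiently large.

### The chains

Let $d(x,y)$ be the least size of a set $S$ such that $x$ and $y$ induce the same partition of $V\setminus S$. Single-vertex moves need not connect $\mathcal P_{\le q}$. Frieze and Pegden [FP] therefore take a sufficiently large constant $K$ and use the space $\Omega^K$ of all partitions with at most $q$ nonempty classes that lie within distance $K$ of $\mathcal P_{\le q}$.

Pad the current state with empty classes so that it has $q$ classes. With probability $1/2$, do nothing. Otherwise choose a vertex and a class uniformly, and move the vertex to that class if the result lies in $\Omega^K$. This is the *colouring chain*, with stationary law $\pi\propto q!/(q-\kappa)!$.

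In the *uniform chain*, only one designated empty class may be used, and $\pi$ is uniform. ([FP] normalise this proposal by the number of distinct classes rather than by $q$. This changes the spectral gap by at most a polynomial factor.)

### Previous results

A family of graphs is *$(B,\alpha)$-partitionable* [FP] if for each $\varepsilon>0$ there are $K_1,\delta>0$ such that, for all large members and all $q>(1+\varepsilon)n/(\alpha B)$:

- an element of $\mathcal P_{\le q}$ can be found in polynomial time;
- for each $x\in\mathcal P_{\le q}$, at least $\delta n$ elements of $\mathcal P_{\le q-1}$ agree with $x$ outside some connected set of at most $K_1$ vertices.

The main theorem of [FP] states that, for such a family of bounded degree and $q\ge(1+\varepsilon)n/(\alpha B)$, both chains mix in time $\mathrm{poly}(n)2^{O(\mathrm{band}(G))}$. On the square grid this is $2^{O(\sqrt n)}$. We know of no better bound for these chains when $B\ge3$. The case $B=2$ is the monomer–dimer model [JS].

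Bounds in terms of cutwidth, pathwidth or treewidth are known for systems with no global constraint such as $\kappa\le q$ [BKMP, BK, EF, M]. The polynomial-time grid sampler of [CPT] concerns a constant number of pieces with spanning-tree weights.

### New results

**Theorem 1.** Fix $\Delta,B,\varepsilon$. Suppose that either

(a) $G$ belongs to a fixed $(B,\alpha)$-partitionable family and $q\ge(1+\varepsilon)n/(\alpha B)$, or

(b) $G$ is planar and $q\ge(1+\varepsilon)\kappa_{\min}$.

Then, for every sufficiently large constant $K$, both chains mix in time $n^{O(1)}2^{O(\mathrm{pw}(G))}$, where $\mathrm{pw}$ denotes pathwidth.

Since $\mathrm{pw}\le\mathrm{band}$, part (a) strengthens the theorem of [FP]. By standard pathwidth bounds [Bo], it gives polynomial mixing for bounded treewidth and $2^{O(\sqrt n)}$ for planar graphs. In both classes the bandwidth can be $\Omega(n/\log n)$, already for binary trees.

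**Theorem 2.** There is an absolute constant $\eta>0$ with the following property. Fix $B$ and a sufficiently large constant $K$. If $G$ is a connected subgraph of $\mathbb Z^2$ and
$$q\ge\bar\kappa-\eta n,$$
then the uniform chain mixes in time $n^{O(1)}$. So does the colouring chain, provided also $q\le(1-\varepsilon)n$ for a fixed $\varepsilon>0$. On the square grid with $B\ge3$, the displayed condition holds for every $q\ge7n/11$.

For some $c(B)>0$, this range includes every $q$ with $|\mathcal P_{\le q}|\ge e^{-c(B)n}|\mathcal P|$, by Lemma 10(a) below.

**Theorem 3.** Let $B=4$ and let $\varepsilon>0$ be a sufficiently small constant. There are arbitrarily large connected subgraphs of $\mathbb Z^2$, of bandwidth $O(\sqrt n)$ and with $\kappa_{\min}=n/4$, such that for $q=\lceil(1+\varepsilon)n/4\rceil$ and every constant $K$, both chains have mixing time $2^{\Omega(\sqrt n)}$.

Thus the exponent in Theorem 1 is optimal up to a constant factor on these graphs, and Theorem 2 cannot hold throughout the range of Theorem 1. For the full square grid, polynomial mixing when $(1+\varepsilon)n/B\le q<\bar\kappa-\eta n$ remains open.

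Below, $C$ and $c$ are positive constants that depend only on the fixed parameters and may change from line to line. We use the usual planar duality: in a lattice rectangle, a set of points that blocks all nearest-neighbour crossings contains a king-move crossing in the transverse direction.

## 2. Reduction to valid partitions

For the uniform chain put $W\equiv1$. For the colouring chain put $W(k)=1/(q-k)!$ for $k\le q$, and $W(k)=1$ for $k\ge q$. Write $W(x)=W(\kappa(x))$. Let $\nu\propto W$ be the probability measure on $\mathcal P_{\le q}$, and set
$$\mathcal D_R(f)=\sum_{\substack{x,y\in\mathcal P_{\le q}\\ d(x,y)\le R}}\nu(x)(f(x)-f(y))^2 .$$

**Lemma 4.** We have $\pi(\mathcal P_{\le q})\ge n^{-O(K)}$. If $R\le K$, $A\ge1$, and $\operatorname{Var}_\nu f\le A\,\mathcal D_R(f)$ for all $f$, then the mixing time is at most $A\,n^{O(K)}$.

*Proof.* If $x\in\mathcal P_{\le q}$, $z\in\Omega^K$ and $d(x,z)\le K$, represent $x$ and $z$ by $q$-colourings that differ on at most $K$ vertices. Recolouring these one at a time gives a path of length at most $K$ in $\Omega^K$.

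Each state has at most $n^2$ neighbours. Neighbouring states have stationary probabilities within a factor $n$, and transition probability at least $1/(2n^2)$. Cauchy–Schwarz along the paths therefore gives
$$\sum_{\substack{x\in\mathcal P_{\le q},\ z\in\Omega^K\\ d(x,z)\le K}}(\pi(x)+\pi(z))(f(x)-f(z))^2\le n^{O(K)}\mathcal E(f),\tag{1}$$
where $\mathcal E$ is the Dirichlet form of the chain.

Let $\phi(z)$ be an element of $\mathcal P_{\le q}$ nearest to $z$. Then $\pi(\phi^{-1}(x))\le n^{O(K)}\pi(x)$, which proves the first claim. It also gives
$$\operatorname{Var}_\pi f\le2\sum_z\pi(z)(f(z)-f(\phi z))^2+n^{O(K)}\pi(\mathcal P_{\le q})\operatorname{Var}_\nu f .$$
By (1) and the hypothesis, the right side is at most $An^{O(K)}\mathcal E(f)$. This bounds the relaxation time. The chain is lazy and $\log(1/\pi_{\min})=O(n\log n)$, so the mixing bound follows. ∎

In particular, rejection sampling turns our mixing bounds into samplers for $\nu$ with polynomial overhead.

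For distinct $x,y\in\mathcal P$, the *support* of $x\to y$ is the union of the pieces of $x$ that are not pieces of $y$. Call $x\to y$ an *$L$-move* if its support lies in a connected set of at most $L$ vertices. This relation is symmetric. For some $D=D(\Delta,L)$, each vertex lies in the support of at most $D$ such moves from a given $x$.

A move is *reducing* if it decreases $\kappa$. Call $(G,q)$ *$(L,\delta)$-reducible* if every $x\in\mathcal P$ with $\kappa(x)>q$ has at least $\delta n$ reducing $L$-moves. We always take $L\ge2B$.

**Lemma 5.** Under either hypothesis of Theorem 1, $(G,q)$ is $(L,\delta)$-reducible for some constants $L,\delta$.

*Proof.* (a) Apply partitionability with $\kappa(x)$ in place of $q$. Suppose $x$ and $y$ agree outside a connected set $H$. The support lies in the union of the pieces of $x$ and of $y$ that meet $H$. This union is connected and has at most $2B|H|$ vertices.

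(b) Put $\varepsilon'=\varepsilon/B$, so that $\kappa(x)\ge\kappa_{\min}+\varepsilon'n$. By Lipton and Tarjan [LT], there is a set $S$ with $|S|\le\varepsilon'n/(6B^2)$ such that all components of $G-S$ have at most $M=M(\varepsilon,B)$ vertices.

Fix $x^*\in\mathcal P_{\kappa_{\min}}$. For a component $A$, form $x_A$ by deleting the pieces of $x$ that meet $A$, inserting the pieces of $x^*$ contained in $A$, and making the uncovered vertices singletons. The change lies in a connected set of at most $BM$ vertices.

Summed over $A$, at least $\kappa(x)-|S|$ pieces are deleted and at most $\kappa_{\min}$ pieces of $x^*$ are inserted. A new singleton inside $A$ lies in a piece of $x^*$ meeting $S$. One outside $A$ lies in a piece of $x$ meeting both $S$ and $A$. So there are at most $(B+B^2)|S|$ new singletons in total, and
$$\sum_A(\kappa(x)-\kappa(x_A))\ge\varepsilon'n/2 .$$
Each term is at most $M$. A given move arises from at most $B$ components, since every piece it destroys must meet $A$. Hence there are at least $\varepsilon'n/(2BM)$ reducing moves. ∎

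## 3. Proof of Theorem 1

Theorem 1 follows from Lemmas 4 and 5 and the next proposition, which does not require $G$ to be connected.

**Proposition 6.** If $(G,q)$ is $(L,\delta)$-reducible, then
$$\operatorname{Var}_\nu f\le n^{O(1)}2^{O(\mathrm{pw}(G))}\mathcal D_{2L}(f).$$

We let canonical paths exceed the cap $q$, and show that each extra level costs only a constant factor.

Put $t(x,x)=1$, $t(x,y)=1/n$ for $L$-moves, and $t=0$ otherwise. The row sums of $t$ are at most $D+1$. For $k\ge q$ define
$$Z_k=\sum_{x\in\mathcal P_{\le k}}W(x),\qquad 
\mathcal E_k(f)=\sum_{x,y\in\mathcal P_{\le k}}\ \sum_{z\in\mathcal P}W(x)\,t(x,z)t(z,y)\,(f(x)-f(y))^2 .$$
The middle state $z$ is unrestricted. Note that $\mathcal E_q(f)\le CZ_q\mathcal D_{2L}(f)$.

**Lemma 7 (extension).** For $k\ge q$ we have $Z_{k+1}\le CZ_k$. Every $f$ on $\mathcal P_{\le k}$ extends to $\mathcal P_{\le k+1}$ with $\mathcal E_{k+1}(f)\le C\mathcal E_k(f)$.

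*Proof.* Every partition used below has at least $q-3L$ pieces. Its weight therefore lies in $[1/(3L)!,1]$, and we absorb weights into $C$.

For $x\in\mathcal P_{k+1}$, let $R(x)$ be the set of results of reducing moves. Then $|R(x)|\ge\delta n$, while each partition lies in at most $Dn$ of these sets. Double counting gives $Z_{k+1}\le CZ_k$.

Define $f(x)$ to be the average of $f$ over $R(x)$. By Jensen's inequality,
$$\frac1n\sum_{x\in\mathcal P_{k+1}}\sum_{u\in R(x)}(f(x)-f(u))^2
\le\frac1{\delta n^2}\sum_{x\in\mathcal P_{k+1}}\sum_{u,u'\in R(x)}(f(u')-f(u))^2\le C\mathcal E_k(f).$$
Single moves within $\mathcal P_{\le k}$ already occur in $\mathcal E_k$. Hence
$$\frac1n\sum_{\substack{x\to u\text{ reducing}\\ q-2L\le\kappa(x)\le k+1}}(f(x)-f(u))^2\le C\mathcal E_k(f).\tag{2}$$

Consider a term $(x,z,y)$ of $\mathcal E_{k+1}$ that does not occur in $\mathcal E_k$. By symmetry assume $x\in\mathcal P_{k+1}$. At least $\delta n-2LD\ge\delta n/2$ reducing moves $r$ from $x$ have support disjoint from those of $x\to z$ and $z\to y$.

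Each such $r$ can also be applied to $z$ and $y$. The triple $(rx,rz,ry)$ has the same $t$-weight as $(x,z,y)$, and its endpoints lie in $\mathcal P_{\le k}$. Moreover,
$$(f(x)-f(y))^2\le\frac6{\delta n}\sum_r\Big[(f(x)-f(rx))^2+(f(rx)-f(ry))^2+(f(ry)-f(y))^2\Big].$$
Multiply by $t(x,z)t(z,y)$ and sum. The outer terms contribute at most $C\mathcal E_k(f)$, by (2) and the bound on row sums. So does the middle term: given $(rx,rz,ry)$, there are at most $Dn$ choices of $x$, and $x$ determines $r,z,y$. ∎

The use of mountain climbing to balance canonical paths is due to [FP]. We need the following version.

**Lemma 8.** Put labels in $[-2,2]$, with sum zero, on a cyclically ordered $n$-set $V$. There are cyclic intervals $\emptyset=S_0,\dots,S_T=V$, with $T\le(n+1)^2$, such that consecutive intervals differ in one element and each has label sum in $[-2,2]$.

*Proof.* Rotate so that the partial sums $F(0),\dots,F(n)$ are nonnegative, and let $m$ maximise $F$. We may assume $F\not\equiv0$. On the lattice rectangle $[0,m]\times[m,n]$, let $g(i,j)=F(j)-F(i)$, the label sum of $(i,j]$.

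One boundary arc from $(m,m)$ to $(0,n)$ has $g\ge0$, and the other has $g\le0$. If no lattice path joined these corners within $\{|g|\le2\}$, a king-move path in $\{|g|>2\}$ would join the two arcs. A king move changes $g$ by at most $4$, so $g$ would have constant sign along that path, a contradiction. ∎

*Proof of Proposition 6.* Let $w=\mathrm{pw}(G)+1$. Order the vertices by their first bag in an optimal path decomposition. Each prefix has at most $w$ vertices with a neighbour outside it. So every cyclic interval $S$ has at most $2\Delta w$ outgoing edges.

For $x,y\in\mathcal P_{\le q}$, let $[x,y]_S$ consist of the pieces of $y$ inside $S$, the pieces of $x$ inside $V\setminus S$, and singletons elsewhere. Adding $v$ to $S$ changes this partition only within $x(v)\cup y(v)$. The change is therefore trivial or an $L$-move.

Apply Lemma 8 to the labels
$$\frac1{|y(v)|}-\frac1{|x(v)|}-\frac{\kappa(y)-\kappa(x)}n .$$
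This gives a path $z_i=[x,y]_{S_i}$ from $x$ to $y$. Put $z_i'=[y,x]_{S_i}$ and $\theta=|S_i|/n$.

We have $\kappa(x)=\sum_v1/|x(v)|$, and at most $4B\Delta w$ vertices lie in pieces of $x$ or $y$ cut by $S_i$. Hence, with $h=2+4B\Delta w$,
$$(1-\theta)\kappa(x)+\theta\kappa(y)-2\le\kappa(z_i)\le q+h .$$
The same holds for $z_i'$ with $\theta$ and $1-\theta$ exchanged. The piecewise linear interpolation of $\log W$ is concave and nondecreasing, with slope at most $\log n$. Therefore
$$W(x)W(y)\le n^4\,W(z_i)W(z_i').\tag{3}$$

As in [JS], we use $z_i'$ as an encoding. The pair $(x,y)$ is determined by $S_i,z_i,z_i'$ and the pieces of $x$ and of $y$ cut by $S_i$. Each cut piece contains an outgoing edge of $S_i$, so there are at most $C^w$ choices for these pieces.

Extend $f$ to $\mathcal P_{\le q+h}$ by Lemma 7. Cauchy–Schwarz, (3) and the encoding give
$$\begin{aligned}
\operatorname{Var}_\nu f&\le\frac{(n+1)^2}{Z_q^2}\sum_{x,y}W(x)W(y)\sum_i(f(z_i)-f(z_{i+1}))^2\\
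&\le n^{O(1)}C^w\,\frac{Z_{q+h}}{Z_q^2}\,\mathcal E_{q+h}(f)
\le n^{O(1)}C^{w+2h}\,\frac{\mathcal E_q(f)}{Z_q}.
\end{aligned}$$
Since $h=O(w)$, the proposition follows. ∎

## 4. Decay of correlations in $\mathbb Z^2$

For a finite subgraph $H$ of $\mathbb Z^2$, let $\mu_H\propto\lambda^{\kappa}$ be the measure on all valid partitions of $H$. Let $Z(H)$ be its normalising constant and $m(H)$ the mean of $\kappa$. Put $p=1/(1+\lambda)$.

**Lemma 9.** There are absolute constants $\lambda_0<1$ and $C,c>0$ with the following property. For all $B\ge2$, $\lambda\ge\lambda_0$, $H$ and $o\in V(H)$, one can couple $X\sim\mu_H$ and $X'\sim\mu_{H-o}$ so that
$$\Pr(X(v)\ne X'(v))\le Ce^{-c\|v-o\|_1}\qquad(v\ne o).$$

We use disagreement percolation [BM]. The uniform measure corresponds to the critical value $p=1/2$, so a strict gain is needed. We obtain it by an argument in the spirit of Aizenman and Grimmett [AG], with diamond-shaped regions as in [BBR].

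*Proof.* **Step 1: cells.** The $\ell_1$-balls of radius $5$ centred at $(5i,5j)$, with $i+j$ even, partition the edges of $\mathbb Z^2$ into *cells* of $100$ edges. The *terminals* of a cell are its vertices at distance $5$ from its centre. Its other vertices lie in no other cell.

In coordinates relative to the centre, call $(2,0)(2,1)$ the *special edge*, and call $(1,0)$ and $(1,1)$ the *guards*. These four vertices span the *special square*. Fix a total order on edges in which the special edges come last.

**Step 2: forests.** Encode a valid partition by the union $F$ of the minimum spanning trees of its pieces. A tree can occur exactly when it has at most $B$ vertices and each of its chords in $H$ is the last edge of the cycle it closes. This property passes to subtrees. So the family $\mathcal K$ of encodings is closed under taking subsets, and membership is decided component by component.

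Since $\kappa=|V(H)|-|F|$, the measure $\mu_H$ is Bernoulli($p$) bond percolation conditioned on $\mathcal K$. For $\mu_{H-o}$, condition further on $o$ being isolated. In both measures an edge is present with probability at most $p$, given any states of other edges.

**Step 3: exploration.** Let $F,F'$ encode $X,X'$. Give the edges independent uniform labels $\xi_e\in[0,1]$. Initially only $o$ is *active*. While $H$ has an unexamined edge $e$ from an active to an inactive vertex, examine one such edge:

- Put $e$ in $F$ if $\xi_e$ is at most its conditional probability given the examined part of $F$.
- Do the same for $F'$, using the same label.
- If $e\in F\cup F'$, activate its other end.

At termination, all edges leaving the active set $A$ are absent from both forests, and no edge of $H-A$ has been examined. Both conditional laws on $H-A$ equal $\mu_{H-A}$, so we complete the forests identically there.

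It remains to bound $\Pr(v\in A)$. Activation occurs only along edges of $\omega=\{e:\xi_e\le p\}$. Connection probabilities in bond percolation on $\mathbb Z^2$ decay exponentially for each parameter below $1/2$ [K]. We may therefore assume $0.49\le p\le0.51$.

**Step 4: a gain at special edges.** Suppose a special square $u_1u_2g_2g_1$ lies in $H$, with guards $g_1,g_2$. Suppose $e=u_1u_2$ is examined while $u_2,g_2,g_1$ are inactive. Let $J=\{u_2g_2,g_2g_1\}$ if $B\ge3$, and $J=\{u_2g_2\}$ if $B=2$. Then $J\in\mathcal K$ and $J\cup\{e\}\notin\mathcal K$.

With conditional probability at least $(1-p)^{10}$, the vertices $u_2,g_2,g_1$ are isolated in $F$. Adding the unexamined edges $J$ to such a forest is allowed, and multiplies its weight by $(p/(1-p))^{|J|}$. So $J\subseteq F$ with conditional probability at least $\beta:=0.4^{10}$. The conditional probability that $e\in F$ is thus at most $p(1-\beta)$. The same argument applies to $F'$.

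Form $\omega'$ from $\omega$ by deleting:

- all edges not in $H$;
- each special edge $e$ whose square lies in $H$, whose guards are isolated in $\omega$, and for which $\xi_e>p(1-\beta)$.

The restrictions of $\omega'$ to distinct cells are independent. Fix cells $Q_o\ni o$ and $Q_v\ni v$, which we may assume are vertex-disjoint. Outside $Q_o$, a guard that is isolated in $\omega$ is never active. Activation outside $Q_o$ therefore uses only edges of $\omega'$. Hence $v\in A$ implies that $\omega'$ satisfies the event $\mathcal C$ that a terminal of $Q_o$ is connected to a terminal of $Q_v$.

**Step 5: routing inside a cell.** Any two distinct terminals $a,b$ of a cell $Q$ are joined by a path in $Q$ that uses the special edge and avoids the guards and all other terminals.

Indeed, two distinct vertices of equal $\ell_1$-norm $j\ge2$ have distinct neighbours of norm $j-1$. This yields disjoint inward paths from $a$ and $b$. Stop each when it first meets the cycle $\{\|\cdot\|_\infty=2\}$, and join their ends by the arc containing the special edge.

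If an edge of the special square is missing from $H$, then either this path or its detour through the guards uses a missing edge. In every case we obtain an $a$–$b$ path $P$, with no other terminals, such that
$$\Pr(\omega\cap Q=P,\ \omega'\cap Q\ne P)\ge\beta\,0.4^{100}=:200\gamma.\tag{4}$$

**Step 6: comparison.** For each of the finitely many cells containing an edge of $H$, in turn, replace $\omega'\cap Q$ by independent Bernoulli($p-2\gamma$) percolation. We claim that $\Pr(\mathcal C)$ never decreases.

Condition on the other cells, and suppose $\mathcal C$ still depends on $Q$. Then $\mathcal C$ fails if $Q$ joins no two of its terminals. It holds whenever $Q$ joins a certain pair $a\ne b$: take the first entry and last exit of a connecting path when $Q$ is fully open.

By (4) and $\omega'\subseteq\omega$, replacing $\omega'\cap Q$ by $\omega\cap Q$ raises the probability of $\mathcal C$ by at least $200\gamma$. Lowering the parameter by $2\gamma$ on $100$ edges loses at most $200\gamma$. This proves the claim.

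Choose $\lambda_0$ with $1/(1+\lambda_0)=1/2+\gamma$. Then $p-2\gamma\le1/2-\gamma$, and [K] completes the proof. ∎

For $S\subseteq V(H)$, let $X_S$ be the set of pieces of $X$ that meet $S$. If $a$ is a value of $X_S$, write $U_a$ for the union of its pieces. Given $X_S=a$, the rest of $X$ has law $\mu_{H-U_a}$.

**Lemma 10.** Let $\lambda_0\le\lambda\le\lambda_1$ and $|V(H)|\le n$. With constants depending only on $B$ and $\lambda_1$:

(a) $\mathbb E[\kappa\mid X_S]-m(H)$ is a sum of $|S|$ martingale differences bounded by $C$. In particular, $\operatorname{Var}\kappa\le Cn$.

(b) If $S_1,S_2$ are at $\ell_1$-distance at least $C\log n$, then for all possible values $a$ of $X_{S_1}$ and $b$ of $X_{S_2}$,
$$\tfrac12\le\frac{\mu_H(a,b)}{\mu_H(a)\mu_H(b)}\le2 .$$

(c) If $|E(H)|\ge n/2$, then $\operatorname{Var}\kappa\ge c_0n$, with $c_0$ independent of $B$. Moreover, every integer $k$ with $g=|k-m(H)|\le cn$ satisfies
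$$\mu_H(\kappa=k)\ge\frac cn\,e^{-Cg^2/n}.$$

*Proof.* (a) Lemma 9 and the identity $\kappa=\sum_v1/|X(v)|$ give $|m(H')-m(H'-o)|\le C$ for every $H'$. Reveal the pieces containing the vertices of $S$ in turn. Revealing a new piece $P$ in the remaining graph $H'$ changes the conditional mean by $1+m(H'-P)-m(H')$, which is bounded.

(b) The ratio equals
$$\frac{Z(H-U_a-U_b)\,Z(H)}{Z(H-U_a)\,Z(H-U_b)}.$$
Deleting vertices one at a time writes it as a product, over $(u,v)\in U_a\times U_b$, of factors
$$\frac{Z(H'-u-v)Z(H')}{Z(H'-u)Z(H'-v)}=\frac{\mu_{H'-u}(X(v)=\{v\})}{\mu_{H'}(X(v)=\{v\})}.$$
The last denominator is at least $(1-p)^4$. By Lemma 9, each factor is $1+O(n^{-3})$.

(c) Fix a matching with at least $n/14$ edges. Call one of its edges *free* if its two ends form a union of pieces. This has probability at least $(1-p)^6$, so the number $N$ of free edges has mean at least $cn$.

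Let $\mathcal F$ record the free edges and all pieces disjoint from them. Given $\mathcal F$, the variable $\kappa$ is a constant plus $\mathrm{Bin}(N,1-p)$. Hence $\operatorname{Var}\kappa\ge p(1-p)\mathbb EN\ge c_0n$.

Since $N\le n$, we have $\Pr(N\ge cn)\ge c$. By (a) and Chebyshev's inequality, with probability at least $c/2$ we have both $N\ge cn$ and $|\mathbb E[\kappa\mid\mathcal F]-m(H)|\le C\sqrt n$. On this event apply the standard bound
$$\Pr(\mathrm{Bin}(N,\theta)=j)\ge\frac1{N+1}\exp\Big(-\frac{(j-N\theta)^2}{N\theta(1-\theta)}\Big),\qquad0\le j\le N.\qquad∎$$

## 5. Proof of Theorem 2

We alternately freeze the pieces along two sparse systems of rows. Either system cuts $G$ into strips of logarithmic width, where Proposition 6 gives a polynomial bound. The main task is to show that this alternation mixes despite the global constraint.

**Step 1: choosing $\lambda$.** Write $m_\lambda$ for $m(G)$, so that $m_1=\bar\kappa$. We have $dm_\lambda/d\log\lambda=\operatorname{Var}\kappa$. Lemma 10(c), with $\lambda_1=1$, therefore gives an absolute $\eta>0$ with
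$$\kappa_{\min}\le m_{\lambda_0}\le\bar\kappa-2\eta n\le q-\eta n.\tag{5}$$

Choose $\lambda$, an integer $k$, and a function $h$ vanishing on $\{\kappa>q\}$, as follows.

| Case | $\lambda$ | $k$ | $h$ on $\{\kappa\le q\}$ |
|---|---|---|---|
| uniform, $q\ge\bar\kappa$ | $1$ | $\lfloor\bar\kappa\rfloor$ | $1$ |
| uniform, $q<\bar\kappa$ | $m_\lambda=q$ | $q$ | $\lambda^{q-\kappa}$ |
| colouring | $m_\lambda=q$ | $q$ | $e^{-\lambda}\lambda^{q-\kappa}/(q-\kappa)!$ |

By (5), $\lambda\ge\lambda_0$. In the second case $\lambda<1$. The forest encoding gives $n-m_\lambda\le2n/(1+\lambda)$, so in the third case $\lambda$ exists and is at most $2/\varepsilon$.

Write $\mu=\mu_G$. In all cases $\nu\propto h\mu$, $0\le h\le1$, $h\ge c$ on $\mathcal P_k$, and $|k-m_\lambda|\le1$.

**Step 2: two systems of rows.** Let $r=\lceil C_0\log n\rceil$, where $C_0$ is a large constant. Choose $j$ so that the rows congruent to $j$ modulo $r$ contain at most $n/r$ vertices of $G$. Split these vertices into $S_1$ and $S_2$ according to their row modulo $2r$.

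Write $a=X_{S_1}$ and $b=X_{S_2}$. Put $g(a)=|\mathbb E_\mu[\kappa\mid a]-k|$, and define $g(b)$ and $g(a,b)$ likewise. By Lemma 10(a), all three are always $O(n/r)$.

Lemma 10(c) therefore applies to $G-U_a$, $G-U_b$ and $G-U_a-U_b$. Combine it with Lemma 10(b) and the identity
$$\nu(b\mid a)=\mu(b\mid a)\,\frac{\mathbb E_\mu[h\mid a,b]}{\mathbb E_\mu[h\mid a]} .$$
For all $a,b$ we obtain
$$\frac cn\,e^{-C_1g(a,b)^2/n}\mu(b)\le\nu(b\mid a)\le Cn\,e^{C_1g(a)^2/n}\mu(b).\tag{6}$$
The same holds with $a$ and $b$ exchanged. The constants do not depend on $C_0$.

**Step 3: the alternation mixes.** Let $M$ be the chain $a\to b\to a'$ that samples $b$ from $\nu(\cdot\mid a)$ and then $a'$ from $\nu(\cdot\mid b)$.

For $u\ge\sqrt n$, Azuma's inequality gives $\mu(g(b)>u)\le2e^{-cru^2/n}$. If $g(a)\le2u$, then (6) yields
$$\nu(g(b)>u\mid a)\le Cn\,e^{(4C_1-cr)u^2/n}\le1/n,$$
provided $C_0$ is large. The other half-step is symmetric.

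Call $a$ *good* if $g(a)\le\sqrt n$. The bound on $g$ halves at each half-step until it reaches $\sqrt n$, except with probability $1/n$ per half-step. So from any start, $M$ is in a good state after $\ell=\lceil\log_2n\rceil$ steps with probability at least $1/2$.

Let $a$ be good. Since $\operatorname{Var}_\mu(\kappa\mid a)\le Cn$, Chebyshev's inequality gives $\mu(g(a,b)>C_2\sqrt n\mid a)\le1/8$ for a suitable $C_2$. By Lemma 10(b), these exceptional values of $b$ have unconditional $\mu$-measure at most $1/4$. For any two good states $a,\tilde a$, the lower bound in (6) now gives
$$\sum_b\min\{\nu(b\mid a),\nu(b\mid\tilde a)\}\ge c/n .$$

Thus any two copies of $M$ can be coupled to meet within $\ell+1$ steps with probability at least $c/n$. The operator of $M$ is $\psi\mapsto\mathbb E_\nu[\mathbb E_\nu[\psi\mid b]\mid a]$, which is positive semidefinite. Writing $\rho^2$ for its second eigenvalue, we conclude that
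$$1-\rho\ge\frac c{n\log n}.$$

**Step 4: splitting the variance.** Work in $L^2(\nu)$. Let $f$ have mean zero, and put $f_1=\mathbb E_\nu[f\mid a]$ and $f_2=\mathbb E_\nu[f\mid b]$. Then $\langle f_1,f_2\rangle\le\rho\|f_1\|\|f_2\|$, so
$$\|f_1\|^2+\|f_2\|^2=\langle f,f_1+f_2\rangle\le\|f\|\sqrt{(1+\rho)(\|f_1\|^2+\|f_2\|^2)} .$$
Consequently
$$(1-\rho)\operatorname{Var}_\nu f\le\mathbb E_\nu\operatorname{Var}_\nu(f\mid a)+\mathbb E_\nu\operatorname{Var}_\nu(f\mid b).\tag{7}$$

Given $a$, the remaining pieces have the law $\nu$ associated with $G'=G-U_a$ and $q'=q-|a|$. If $q'>|V(G')|$, which can happen only in the uniform case, replace $q'$ by $|V(G')|$; reducibility is then vacuous.

Otherwise, breaking into singletons the pieces of an optimal partition that meet $U_a$ shows $\kappa_{\min}(G')\le\kappa_{\min}(G)+B|U_a|$. Since $|U_a|=o(n)$, (5) gives $q'\ge\kappa_{\min}(G')+\eta n/2$. By Lemma 5, $(G',q')$ is $(L,\delta)$-reducible with $L,\delta$ depending only on $B$.

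Each component of $G'$ lies in fewer than $2r$ consecutive rows, so $\mathrm{pw}(G')\le2r$. Apply Proposition 6 to $G'$ and average over $a$. This bounds the first term on the right of (7) by $n^{O(1)}\mathcal D_{2L}(f)$, and the second term is bounded in the same way. Lemma 4 gives polynomial mixing for every constant $K\ge2L$.

**Step 5: the explicit range.** Let $G$ be the square grid and $B\ge3$. Let $a_s$ be the expected number of pieces of size $s$ in a uniform valid partition.

Count ordered pairs consisting of a singleton and one of its neighbours. Merging the two pieces shows that the expected number of pairs is $2a_2$ when the neighbour is a singleton, and $2a_3$ when the neighbour lies in a piece of size two. A piece of size $s$ has at most $2s+2$ outgoing edges. Hence
$$4a_1\le2a_2+2a_3+\sum_{s\ge3}(2s+2)a_s+O(\sqrt n)\le\sum_{s\ge2}(7s-11)a_s+O(\sqrt n).$$
Since $\sum sa_s=n$ and $\sum a_s=\bar\kappa$, this says $\bar\kappa\le7n/11+O(\sqrt n)$. ∎

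## 6. Proof of Theorem 3

We build a graph with two rigid tilings. We then use a Peierls argument with Dobrushin's shift [D], and a crossing bottleneck in the spirit of Randall [R].

**The graph.** For each *site* $i\in[m]^2$, let the *ring* $R_i$ be the $28$-cycle bounding the square $9i+[0,7]^2$.

For adjacent sites $i$ and $i+(1,0)$, call $9i+(7,3)$ and $9i+(9,3)$ *ports*. Add two *connectors*, $9i+(8,2)$ and $9i+(8,4)$, each joined to its two horizontal neighbours. Treat vertically adjacent sites in the same way, with coordinates exchanged. Finally, attach a pendant leaf to every ring vertex that is not a port.

To place the leaves in $\mathbb Z^2$, number each side of a ring $0,\dots,7$ clockwise. Send the leaves at positions $0,1$ perpendicularly outward, and those at positions $2,\dots,6$ inward. The resulting graph is connected and has $n=56m^2$ vertices. It lies in a square of side $O(m)$, so its bandwidth is $O(\sqrt n)$.

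**Two tilings.** Each ring has two perfect matchings. Call a matching $+$ if it pairs each vertex of even coordinate sum with its clockwise successor, and $-$ otherwise. Enlarge each matching edge to a four-vertex piece by adding the leaves of its ends and, if one end is a port, the connector at the other end. This gives two sets of pieces, $\tau_i^+$ and $\tau_i^-$.

Facing ports have equal parity, and facing sides run in opposite directions. So adjacent sites use different connectors if their signs agree, and the same connector otherwise. Thus each of $\tau^\pm=\bigcup_i\tau_i^\pm$ partitions $V$, and $\kappa_{\min}=n/4$.

Reflection in the diagonal induces a graph automorphism that exchanges $\tau^+$ and $\tau^-$. Away from the boundary sites, translation by $(9,0)$ also exchanges them.

For a valid partition $x$, give site $i$ *spin* $\pm$ if $\tau_i^\pm\subseteq x$, and spin $0$ otherwise. Adjacent nonzero spins agree. Call a piece *deficient* if it has fewer than four vertices.

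**Rigidity.** *If $i$ has spin $0$, then some deficient piece meets $R_i$ or is a singleton leaf of $R_i$ or of an adjacent ring.*

Suppose not. A piece meeting $R_i$ then has four vertices, and contains the leaf of each of its non-port ring vertices. Ports and connectors form an independent set. So the piece consists either of two adjacent non-port ring vertices with their leaves, or of one such vertex with its leaf and its adjacent port and connector. These pieces induce a perfect matching of $R_i$, and form $\tau_i^+$ or $\tau_i^-$.

**Few partitions save many pieces.** We have
$$4\kappa(x)-n=\sum_{P\in x}(4-|P|).\tag{8}$$
For $k\le q$, an element of $\mathcal P_k$ thus has at most $2\varepsilon n$ deficient pieces. It admits at most $16\varepsilon n$ valid merges of two pieces. An element of $\mathcal P_{k-1}$ admits at least $n/2$ splits, one for each edge of a spanning forest of its pieces. Therefore
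$$|\mathcal P_{k-1}|\le32\varepsilon\,|\mathcal P_k|\qquad(k\le q).\tag{9}$$

**The bottleneck.** If valid partitions agree outside a set $S$, every piece in which they differ meets $S$ or is adjacent to it. So there is a constant $K'$ such that $d(x,y)\le2K+1$ implies that the spins of $x$ and $y$ differ on at most $K'$ sites.

Let $\mathcal B$ consist of those $x\in\mathcal P_{\le q}$ for which some king-move path between opposite sides of $[m]^2$ has at most $K'$ sites of nonzero spin. We claim that
$$\nu(\mathcal B)\le2^{-m}.\tag{10}$$
All constants in the proof of (10) are absolute, and we assume $m\ge2K'$.

Let $x\in\mathcal B$. Mark the sites of one such path, all sites of spin $0$, the boundary sites of $[m]^2$, and all points outside $[m]^2$. Take the union of the $3\times3$ boxes centred at marked points, and let $\Gamma$ be its infinite component.

Let $s$ be the number of spin-$0$ sites in $\Gamma$. Then $s\ge m-K'\ge m/2$. The set $\Gamma\cap[m]^2$ is connected, contains $(1,1)$, and has at most $9(s+K'+4m)\le90s$ sites.

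Let $\Lambda$ be a component of $\mathbb Z^2\setminus\Gamma$, and let $\partial\Lambda$ be the set of its sites adjacent to $\Gamma$. Both $\Lambda$ and its complement are connected, so its edge boundary is dual to a cycle. Hence $\partial\Lambda$ is connected by king moves. The $3\times3$ box about a site of $\partial\Lambda$ contains no marked point, and so has constant nonzero spin. Therefore all of $\partial\Lambda$ has one nonzero spin $\sigma_\Lambda$.

Let $V_\Lambda$ be the set of vertices covered by $\tau_i^{\sigma_\Lambda}$ for $i\in\Lambda\setminus\partial\Lambda$. Its outside neighbours are covered by the pieces $\tau_j^{\sigma_\Lambda}\subseteq x$ with $j\in\partial\Lambda$. So $V_\Lambda$ is a union of pieces of $x$.

Define $\Phi(x)$ as follows:

- If $\sigma_\Lambda=+$, keep the pieces in $V_\Lambda$.
- If $\sigma_\Lambda=-$, translate them by $(9,0)$. They then cover exactly the vertices of the $\tau_i^+$ with $i\in(\Lambda\setminus\partial\Lambda)+(1,0)\subseteq\Lambda$.
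- Cover all remaining vertices by pieces of $\tau^+$.

The result is a valid partition. By rigidity, each spin-$0$ site in $\Gamma$ witnesses a deficient piece outside $\bigcup V_\Lambda$, and each piece has $O(1)$ witnesses. By (8), $\kappa(\Phi(x))\le q-cs$.

We can recover $x$ from $\Phi(x)$, the set $\Gamma\cap[m]^2$, the signs $\sigma_\Lambda$, and the pieces outside $\bigcup V_\Lambda$. Those pieces cover $O(s)$ vertices. For fixed $s$, the map $\Phi$ is therefore at most $C^s$-to-one. Since $W\le W(q)$, (9) gives
$$\nu(\mathcal B)\le\frac{|\mathcal B|}{|\mathcal P_q|}\le\sum_{s\ge m/2}2C^s(32\varepsilon)^{cs}\le2^{-m}$$
for sufficiently small $\varepsilon$. This proves (10).

**Conclusion.** Let $x\in\mathcal P_{\le q}\setminus\mathcal B$. By duality, there are horizontal and vertical lattice crossings of nonzero spins that avoid any prescribed $K'$ sites. Every horizontal crossing meets every vertical one, so all such crossings have the same spin $\operatorname{sgn}(x)$.

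If $x,y\notin\mathcal B$ and $d(x,y)\le2K+1$, a crossing that avoids the sites where their spins differ shows $\operatorname{sgn}(x)=\operatorname{sgn}(y)$. Set $\operatorname{sgn}=0$ on $\mathcal B$. By the diagonal reflection, the two signs are equally likely under $\nu$.

Put $f=\operatorname{sgn}\circ\phi$ on $\Omega^K$, with $\phi$ as in Lemma 4. Then
$$\operatorname{Var}_\pi f\ge\pi(\mathcal P_{\le q})(1-2^{-m})\ge n^{-O(K)}.$$
A transition can change $f$ only if one of its ends lies in $\phi^{-1}(\mathcal B)$. Hence $\mathcal E(f)\le n^{O(K)}2^{-m}$. The relaxation time, and therefore the mixing time, is $2^{\Omega(\sqrt n)}$. For large constant $K$, Theorem 1(b) gives the matching upper bound. ∎
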